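\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbRP}{\mathbb{RP}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{que}[thm]{Question}

\title{An index formula for flattenings of projective polygons\\
and an exact form of the discrete Barner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ovsienko and Tabachnikov proved that a strictly convex polygon in $\bbRP^d$ has at least
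$d+1$ flattenings. We replace this inequality by an identity that needs no convexity. It
shows that a strictly convex polygon has exactly $d+1+2\delta$ flattenings, where $\delta$
is the size of any maximal family of independent secants. It also shows that every generic
polygon of the same homotopy class has at least $d+1-2m$ flattenings, where $m$ counts the
failures of convexity in an arbitrary maximal weakly separated collection of
$(d-1)$-tuples of vertices. The coefficient $2$ is sharp.
\end{abstract}

\section{Introduction}

A plane oval has at least 4 points of abnormally high contact with a circle, and at least 6
such points for conics. M.~Barner \cite{Ba} derived both facts from one theorem in
projective space. Call a closed curve in $\bbRP^d$ strictly convex if any $d-1$ of its points
form its entire intersection with some hyperplane. Such a curve has at least $d+1$
flattenings, that is, points of abnormally high contact with a hyperplane.

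V.~Ovsienko and S.~Tabachnikov \cite[Theorem 3.11]{OT} found the polygonal form of this
result: {\it the number $N(P)$ of flattenings of a strictly convex polygon
$P\subset\bbRP^d$ is at least $d+1$}. They also conjectured that $N(P)\geq k$ whenever a
hyperplane meets $P$ with multiplicity $k$, as Barner had shown for smooth curves.

The purpose of this paper is to improve both the conclusion and the hypothesis of their
theorem. We first account for all the flattenings (Theorem \ref{ExactThm}): {\it a strictly
convex polygon satisfies
$$
N(P)=d+1+2\delta,
$$
where $\delta$ is the number of members of any maximal family of independent secants}. A
secant is a hyperplane spanned by $d$ vertices that meets an inscribed $(d+3)$-gon with
multiplicity $d+3$, and independence is a non-crossing condition on the indices. The
conjectured bound follows by using the secants of a single hyperplane. That bound may
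detect only $d+3$ out of arbitrarily many flattenings; see Example \ref{GapEx}.

We then remove strict convexity (Theorem \ref{DefectThm}). It consists of one condition for
each of the $\binom{n}{d-1}$ tuples of $d-1$ vertices of an $n$-gon. Choose any maximal
weakly separated collection of these tuples; it has only $(d-1)(n-d+1)+1$ members. {\it If
$P$ has the homotopy class of a strictly convex polygon and the condition fails for $m$
members of the collection, then
$$
N(P)\geq d+1-2m.
$$}
Equality occurs for every $m\leq d/4$. In particular, the bound $d+1$ holds as soon as the
condition is satisfied on one collection.

The closest earlier result known to us is the formula $i-2\delta=3$ of G.~Thorbergsson and
M.~Umehara \cite{TU}. It concerns smooth strictly convex curves in $\bbRP^2$, with $i$ the
number of inflections and $\delta$ the size of a maximal family of independent double
tangents. Our first theorem is modeled on it, with secants in place of double tangents. For
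curves in $\bbRP^2$, on the sphere and in 3-space, M.~Ghomi \cite{Gh} obtained inequalities
in which singular points, double points or parallel tangents make up for missing inflections and vertices. Our
second theorem is of this kind. For $d=3$, V.~Sedykh \cite{Se} showed that 4 flattenings
exist on every generic polygon lying on the boundary of its convex hull. For the polygonal
M\"obius and Segre theorems, also conjectured in \cite{OT}, see \cite{Pa,PC}.

Both theorems come from one index formula, Theorem \ref{IndexThm}. We write the signs of
determinants at the vertices of a tiled disc and count sign changes around the tiles. Such
counts go back to Cauchy's work on rigidity. The discs that suit our problem are the plabic
tilings of S.~Oh, A.~Postnikov and D.~Speyer \cite{OPS}, which come from the theory of
total positivity. Their results, and a theorem of P.~Galashin \cite{Ga}, are the only
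outside facts used in the proofs.

\section{Formulas for plane polygons}\label{PlaneSect}

We begin with the consequences for circles and conics. They are proved in
Section~\ref{ProofSect}.

\subsection{Independent triads}

Picture $\bbZ_n$ as the set of vertices of a regular $n$-gon. We abbreviate $D\cup\{a\}$ to
$Da$, $D\cup\{a,b\}$ to $Dab$, and so on.

Following B.~Leclerc and A.~Zelevinsky \cite{LZ}, two subsets $I,J\subset\bbZ_n$ of equal
size are called {\it weakly separated} if there are no cyclically ordered $a,b,a',b'$ with
$a,a'\in I\setminus J$ and $b,b'\in J\setminus I$. For two-element sets this says that the
two chords do not cross.

\begin{defi}\label{IndepDef}
A {\it triad} is a pair $(D;T)$ of disjoint subsets of $\bbZ_n$ with $|T|=3$. The set $D$ is
its {\it base}. Two triads $(D;T)$ and $(D';T')$ with $|D|=|D'|$ are {\it independent} if
\begin{enumerate}
\item[(a)] $Dt$ and $D't'$ are weakly separated for all $t\in T$ and $t'\in T'$;
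\item[(b)] in the case $D=D'$, the triangles $T$ and $T'$ have disjoint interiors.
\end{enumerate}
\end{defi}

A family is independent if its members are pairwise independent. Throughout the paper,
``maximal'' means maximal by inclusion.

\subsection{Exact 4 vertex theorem}

Let $P$ be a convex plane $n$-gon, $n\geq5$, with no four vertices on a circle. As in
\cite{OT}, three consecutive vertices are {\it extremal} if their circle does not separate
the vertex before them from the vertex after them.

Call a triad $(D;T)$ with $|D|=3$ a {\it secant} if there are circles, arbitrarily close to
the circle through $D$, such that the vertices of the hexagon $D\cup T$ lie alternately
inside and outside them.

\begin{thm}\label{FourThm}
If a maximal independent family of secants has $\delta$ members, then $P$ has exactly
$4+2\delta$ extremal triples.
\end{thm}

\begin{ex}
A pentagon has too few vertices to carry a secant, so it has 4 extremal triples. A hexagon
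has 6 if it carries a secant, and 4 otherwise.
\end{ex}

\subsection{Exact 6 affine vertex theorem}

Now let $P$ be a convex $n$-gon, $n\geq7$, with no six vertices on a conic. Extremal
quintuples and secants are defined as above, with conics instead of circles. Thus $|D|=5$,
and $D\cup T$ is an octagon. Let $e(P)$ be the number of extremal quintuples.

\begin{thm}\label{SixThm}
If a maximal independent family of secants has $\delta$ members, then $e(P)=6+2\delta$.
\end{thm}

\begin{cor}\label{SixCor}
Cut $P$ along non-crossing diagonals, and let $P_1,\ldots,P_r$ be the pieces with at least
$7$ vertices. Then
$$
e(P)-6\geq\sum_{i=1}^r\bigl(e(P_i)-6\bigr).
$$
\end{cor}

For circles, the corresponding inequality for a cut along a diagonal is due to
W.~Mogilski~\cite{Mo}.

\section{Main Theorems}

\subsection{Multiplicities and signs}

Let $P\subset\bbRP^d$, $d\geq1$, be a closed polygon with $n\geq d+2$ vertices. Lift it to a
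sequence of vectors $V_i\in\bbR^{d+1}$, $i\in\bbZ$, so that the edges of $P$ are the
projections of the segments $[V_i,V_{i+1}]$ and $V_{i+n}=\pm V_i$. We always assume general
position: any $d+1$ of the vectors $V_1,\ldots,V_n$ are linearly independent.

The notions of \cite[Section 3.1]{OT} take the following form. A {\it flattening} is a sign
change in the sequence
$$
\Delta_i=\det(V_i,\ldots,V_{i+d}),
$$
and $N(P)$ is the number of flattenings over one period. The {\it multiplicity} with which a
hyperplane $\{h=0\}$ meets $P$ is the largest number of sign changes of $h'(V_i)$ over one
period, for linear functions $h'$ that are sufficiently close to $h$ and vanish at no
vertex.

\begin{defi}
Let $X\subset\bbZ_n$, $|X|=d-1$. The polygon $P$ is {\it convex at} $X$ if some hyperplane
through the vertices indexed by $X$ meets $P$ with multiplicity $d-1$. It is {\it strictly
convex} if it is convex at every $X$.
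\end{defi}

The parity of a multiplicity depends only on the homotopy class of $P$. Convexity at even
one $X$ therefore implies
\begin{equation}\label{ParityEq}
V_{i+n}=(-1)^{d-1}V_i.
\end{equation}
We call $P$ {\it admissible} if (\ref{ParityEq}) holds, and we consider only admissible
polygons. The other homotopy class contains polygons without flattenings, such as those
inscribed in the moment curve.

For $S\subset\bbZ_n$ with $|S|\geq d+2$, the subsequence of the $V_i$ with indices in $S$
defines the {\it inscribed polygon} $P_S$, which is again admissible. For $Z\subset\bbZ_n$,
fix integer representatives of its elements and put
$$
p_Z(j)=\prod_{z\in Z}\sin\frac{\pi(j-z)}{n}.
$$

\begin{lem}\label{MultLem}
Let $h\neq0$ be a linear function and $Z=\{z\in S: h(V_z)=0\}$. The hyperplane $\{h=0\}$
meets $P_S$ with multiplicity $|Z|+c$, where $c$ is the number of sign changes of
$h(V_j)/p_Z(j)$, $j\in S\setminus Z$, over one period.
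\end{lem}

\begin{proof}
The vectors $V_z$, $z\in Z$, are independent, so a small perturbation of $h$ can take any
prescribed signs on them. Let $j<j'$ be successive indices in $S\setminus Z$ with $q$ elements
of $Z$ between them. The largest possible number of sign changes from $j$ to $j'$ is $q+1$ if
$(-1)^qh(V_j)h(V_{j'})<0$, and $q$ otherwise. Since $p_Z(j)p_Z(j')$ has the sign $(-1)^q$, the
lemma follows by summation.
\end{proof}

For integers $i_0,\ldots,i_d$, distinct modulo $n$, define
$$
\chi(i_0,\ldots,i_d)=\sign\frac{\det(V_{i_0},\ldots,V_{i_d})}
{\prod_{p<q}\sin\bigl(\pi(i_q-i_p)/n\bigr)}.
$$
This function is symmetric. Adding $n$ to one argument multiplies the numerator by
$(-1)^{d-1}$ and the denominator by $(-1)^d$. Hence
\begin{equation}\label{AntiEq}
\chi(i_0,\ldots,i_{d-1},i_d+n)=-\chi(i_0,\ldots,i_{d-1},i_d).
\end{equation}
Also, $\chi(i,\ldots,i+d)=\sign\Delta_i$. When a subset of $\bbZ_n$ appears among the arguments
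of $\chi$, we use fixed representatives of its elements.

\begin{defi}
A triad $(D;T)$ with $|D|=d$ is a {\it secant} if the hyperplane $H_D$ spanned by the
vertices in $D$ meets $P_{D\cup T}$ with multiplicity $d+3$. A triad $(X;T)$ with $|X|=d-1$
is an {\it obstruction} if $P_{X\cup T}$ is not convex at $X$.
\end{defi}

\begin{lem}\label{SignLem}
Let $T=\{a,b,c\}$ with $a<b<c<a+n$.
\begin{enumerate}
\item[\rm(a)] $(D;T)$ is a secant if and only if $\chi(D,a)=-\chi(D,b)=\chi(D,c)$.
\item[\rm(b)] $(X;T)$ is an obstruction if and only if
$\chi(X,a,b)=-\chi(X,a,c)=\chi(X,b,c)$.
\item[\rm(c)] $P$ is convex at $X$ if and only if no obstruction has base $X$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H_D=\{h=0\}$. Up to a common sign, $\chi(D,j)$ is the sign of $h(V_j)/p_D(j)$. So (a)
follows from Lemma \ref{MultLem} and (\ref{AntiEq}).

For $j\notin X$, let $u_j$ be the image of $V_j/p_X(j)$ in the plane
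$\bbR^{d+1}/\langle V_x:x\in X\rangle$. Then $u_{j+n}=u_j$ and, for a suitable orientation of
this plane,
\begin{equation}\label{ProjEq}
\chi(X,i,j)=\sign\det(u_i,u_j)\qquad(i<j<i+n).
\end{equation}
By Lemma \ref{MultLem}, a polygon $P_S$ with $S\supset X$ is convex at $X$ exactly when some
linear function is positive on all $u_j$, $j\in S\setminus X$. Equivalently, the origin is
not in the convex hull of these vectors. Now (b) follows from the relation
$$
\det(u_b,u_c)\,u_a-\det(u_a,u_c)\,u_b+\det(u_a,u_b)\,u_c=0,
$$
and (c) follows from Carath\'eodory's theorem.
\end{proof}

\subsection{Plabic tilings}

A {\it collection of level $k$} is a family of pairwise weakly separated $k$-element subsets
of $\bbZ_n$. Every maximal collection has $k(n-k)+1$ members \cite[Theorem 3.3]{OPS}.

\begin{ex}\label{RectEx}
Let $\cR_k$ consist of the $k$-element subsets of $\{1,\ldots,n\}$ of the form
$\{1,\ldots,i\}\cup B$, where $i\geq0$ and $B$ is an interval. If $I=\{1,\ldots,i\}\cup B$ and
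$I'=\{1,\ldots,i'\}\cup B'$ with $i\leq i'$, then $I\setminus I'$ lies in $B$ and
$I'\setminus I$ lies outside $B$. So $\cR_k$ is a collection. It has $k(n-k)+1$ members and is
therefore maximal.
\end{ex}

Let $v_1,\ldots,v_n$ be the vertices of a regular $n$-gon centered at the origin, in
counterclockwise order. Draw a subset $I\subset\bbZ_n$ as the point $\sum_{i\in I}v_i$. For
$1\leq k\leq n-1$, the cyclic intervals $\{i,\ldots,i+k-1\}$ are then the vertices of a regular
$n$-gon $\Pi_k$, again in counterclockwise order.

Let $\cC$ be a maximal collection of level $k$. If at least three members of $\cC$ contain a
given $(k-1)$-element set, the convex hull of all such members is a {\it white tile}. If at
least three members lie in a given $(k+1)$-element set, the convex hull of all such members
is a {\it black tile}.

\begin{thm}[{\cite[Sections 9 and 11]{OPS}}]\label{OPSThm}
The white and black tiles of a maximal collection of level $k$ tile $\Pi_k$ edge to edge.
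Every side of $\Pi_k$ is an edge of a tile.
\end{thm}

Cut each tile into triangles by diagonals, in any way. We call the result a {\it tiling of
level $k$}. A white triangle has vertices $Da,Db,Dc$, and we identify it with the triad
$(D;\{a,b,c\})$. A black triangle has vertices $Xab,Xac,Xbc$, and we identify it with the
triad $(X;\{a,b,c\})$.

\begin{lem}\label{ExtendLem}
The white triangles of a tiling are independent. Conversely, every independent family of
triads with bases of size $k-1$ consists of white triangles of some tiling of level $k$.
Every single triad with base of size $k-2$ is a black triangle of some tiling of level $k$.
\end{lem}

\begin{proof}
The first statement is immediate. For the second, condition (a) of Definition
\ref{IndepDef} lets us include all the sets $Dt$ in a maximal collection. By condition (b),
the given triangles in a white tile have no crossing sides, so they extend to a triangulation
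of that tile. For the third, include $Xab,Xac,Xbc$ in a maximal collection and argue in the
same way.
\end{proof}

We also need a link between three successive levels.

\begin{thm}[{\cite[Theorem 1.2]{Ga}}]\label{GalThm}
Let $\cX$ be a maximal collection of level $d-1$. There are tilings $\cT'$ of level $d$ and
$\cT$ of level $d+1$ such that the white triangles of $\cT'$ and the black triangles of $\cT$
are the same triads, and the bases of these triads belong to $\cX$.
\end{thm}

In the language of \cite{Ga}, one extends $\cX$ to a maximal chord separated family. This
family is the vertex set of a tiling of the three-dimensional cyclic zonotope by
parallelepipeds, and $\cT'$, $\cT$ are its sections at heights $d$ and $d+1$. The two triangles
$(X;T)$ are sections of one parallelepiped. Its lowest vertex is $X$, which lies in $\cX$
because $\cX$ is maximal.

\subsection{The index formula}

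\begin{thm}\label{IndexThm}
Let $P\subset\bbRP^d$ be an admissible polygon and $\cT$ a tiling of level $d+1$. Let $\sigma$
be the number of white triangles of $\cT$ that are secants, and $\rho$ the number of black
triangles that are obstructions. Then
\begin{equation}\label{IndexEq}
N(P)=d+1+2\sigma-2\rho.
\end{equation}
\end{thm}

\begin{proof}
An oriented edge of $\cT$ goes from a set $Da$ to a set $Db$, where $|D|=d$. Choose
representatives with $a<b<a+n$ and put
$$
\ell=\frac{b-a}{n},\qquad
s=\begin{cases}1&\text{if }\chi(D,a)\neq\chi(D,b),\\ 0&\text{otherwise,}\end{cases}
\qquad \omega=s-\ell.
$$
By (\ref{AntiEq}), these numbers do not depend on the representatives. The opposite edge
corresponds to the pair $b<a+n$. It has $1-\ell$ in place of $\ell$ and, by (\ref{AntiEq}),
$1-s$ in place of $s$. Thus $\omega$ changes sign when the edge is reversed. By Theorem
\ref{OPSThm}, the sum of $\omega$ along the boundary of $\Pi_{d+1}$ equals the total of its
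sums around the triangles, all taken counterclockwise. We compute these sums.

{\it The boundary.} The side from $\{i,\ldots,i+d\}$ to $\{i+1,\ldots,i+d+1\}$ has
$\ell=(d+1)/n$, and it has $s=1$ exactly when $\Delta_i\Delta_{i+1}<0$. The sum of $\omega$ is
therefore $N(P)-(d+1)$.

{\it A white triangle.} Let $a<b<c<a+n$. The circuit $Da\to Db\to Dc\to Da$ is
counterclockwise, and the sum of $\ell$ along it is $1$. The sum of $s$ is the number of sign
changes in
$$
\chi(D,a),\quad\chi(D,b),\quad\chi(D,c),\quad-\chi(D,a).
$$
By Lemma \ref{SignLem}(a), this number is $3$ for a secant and $1$ otherwise. So the triangle
contributes $2$ or $0$, respectively.

{\it A black triangle.} Up to a common translation, the sets $Xab$, $Xac$, $Xbc$ are drawn at
$-v_c$, $-v_b$, $-v_a$. Hence the circuit $Xab\to Xac\to Xbc\to Xab$ is clockwise. Its steps
replace $b$ by $c$, then $a$ by $b$, then $c$ by $a+n$, so the sum of $\ell$ is again $1$. The
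sum of $s$ is the number of sign changes in
$$
\chi(X,a,b),\quad\chi(X,a,c),\quad\chi(X,b,c),\quad-\chi(X,a,b).
$$
By Lemma \ref{SignLem}(b), this number is $3$ for an obstruction and $1$ otherwise. Taken
counterclockwise, the triangle contributes $-2$ or $0$, respectively.

Adding the contributions gives (\ref{IndexEq}).
\end{proof}

\subsection{Exact Barner theorem}

\begin{thm}\label{ExactThm}
Let $P\subset\bbRP^d$ be strictly convex. All maximal independent families of secants of $P$
have the same number $\delta$ of members, and
$$
N(P)=d+1+2\delta.
$$
\end{thm}

\begin{proof}
Take a maximal independent family of secants and include it in a tiling of level $d+1$ by
Lemma \ref{ExtendLem}. The white triangles that are secants form an independent family
containing the given one. By maximality the two families coincide, so the given one has
$\sigma$ members. By Lemma \ref{SignLem}(c) we have $\rho=0$. Now apply (\ref{IndexEq}).
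\end{proof}

A hyperplane of high multiplicity supplies many independent secants.

\begin{lem}\label{HypLem}
If a hyperplane meets an admissible polygon with multiplicity $k$, then the polygon has at
least $(k-d-1)/2$ independent secants.
\end{lem}

\begin{proof}
Choose $h'$ vanishing at no vertex and having $k$ sign changes. The cone of linear functions
$h$ with $h(V_i)h'(V_i)\geq0$ for all $i$ contains no line. An extreme ray of it vanishes on a
set $D$ of $d$ vertices. Interior points of the cone have the same signs as $h'$, so $H_D$ has
multiplicity at least $k$.

By Lemma \ref{MultLem} and (\ref{AntiEq}), the function $\chi(D,j)$ has an odd number
$2q+1\geq k-d$ of sign changes over a period. Choose $a_0<\cdots<a_{2q}<a_0+n$ on which it
alternates. The triads $(D;\{a_0,a_{2i-1},a_{2i}\})$, $1\leq i\leq q$, are independent secants.
\end{proof}

\begin{cor}\label{CutCor}
Let $P$ be strictly convex. Cut the regular $n$-gon along non-crossing diagonals, and let
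$S_1,\ldots,S_r$ be the vertex sets of the pieces with at least $d+2$ vertices. If some
hyperplane meets $P_{S_i}$ with multiplicity $k_i$, then
$$
N(P)-(d+1)\ \geq\ \sum_{i=1}^r\bigl(N(P_{S_i})-(d+1)\bigr)\ \geq\
\sum_{i=1}^r\bigl(k_i-(d+1)\bigr).
$$
\end{cor}

\begin{proof}
The secants and obstructions of $P_{S_i}$ are those of $P$ that lie in $S_i$. In particular,
$P_{S_i}$ is strictly convex. Any two pieces lie on opposite sides of a diagonal, so secants
from different pieces are independent. The first inequality follows from Theorem
\ref{ExactThm}. The second follows from that theorem and Lemma~\ref{HypLem}.
\end{proof}

With no diagonals this gives $N(P)\geq k$, which is Conjecture 4.4 of \cite{OT}. In every
dimension, that bound can be arbitrarily far from the exact count.

\begin{ex}\label{GapEx}
Let $f_1,\ldots,f_n$ be a generic sequence whose differences of order $d-1$ are close to
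$g_j=j+(-1)^j$, that is, to $0,3,2,5,4,\ldots$ Put
$$
V_j=(1,j,\ldots,j^{d-1},f_j),\qquad 1\leq j\leq n,
$$
and continue by (\ref{ParityEq}). The polynomials $\prod_{x\in X}(j-x)$ show, by Lemma
\ref{MultLem}, that $P$ is strictly convex. The determinants $\Delta_1,\ldots,\Delta_{n-d}$ are
positive multiples of the differences of $f$ of order $d$, and these alternate in sign. So
$N(P)\geq n-d-1$.

On the other hand, a sequence close to $g$ crosses each level at most 3 times. Taking
differences lowers the number of sign changes by at most one. Hence
$h(V_1),\ldots,h(V_n)$ has at most $d+2$ sign changes for any linear $h$. Counting the closing
edge, no hyperplane has multiplicity above $d+3$.
\end{ex}

The index formula also settles the case of equality in the bound $d+1$.

\begin{cor}\label{EqualCor}
For an admissible polygon, any two of the following properties imply the third:
\begin{enumerate}
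\item[\rm(a)] $P$ is strictly convex;
\item[\rm(b)] no hyperplane meets $P$ with multiplicity greater than $d+1$;
\item[\rm(c)] $N(P)=d+1$.
\end{enumerate}
Property {\rm(b)} alone implies $N(P)\leq d+1$.
\end{cor}

\begin{proof}
Property (a) says that there are no obstructions. Property (b) says that there are no
secants, by Lemma \ref{HypLem} and because passing to an inscribed polygon cannot raise a
multiplicity. Any one secant or obstruction occurs in some tiling, so all the claims follow
from (\ref{IndexEq}).
\end{proof}

The last assertion is a polygonal version of P.~Scherk's bound \cite{Sch} for curves of order
$d+1$.

\subsection{Barner theorem without strict convexity}

\begin{thm}\label{DefectThm}
Let $P\subset\bbRP^d$ be an admissible polygon and $\cX$ a maximal collection of level $d-1$.
If $P$ fails to be convex at exactly $m$ members of $\cX$, then
$$
N(P)\geq d+1-2m.
$$
In particular, a polygon that is convex at all members of one maximal collection has at least
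$d+1$ flattenings.
\end{thm}

\begin{proof}
Take $\cT'$ and $\cT$ from Theorem \ref{GalThm}, and let $\cC'$ and $\cC$ be their collections.
For $X\in\cX$, let $\rho_X$ be the number of black triangles of $\cT$ with base $X$ that are
obstructions. Then $\rho=\sum\rho_X$, and at most $m$ terms are non-zero by Lemma
\ref{SignLem}(c). For $m=0$ the theorem already follows from (\ref{IndexEq}). In general we
show that all obstructions with a given base, except one, are offset by secants.

{\it Step 1: one base.} Suppose that $\rho_X>0$, and let $S_X=\{j\notin X: Xj\in\cC'\}$. The
triples $T$ for which $(X;T)$ is a black triangle of $\cT$ triangulate the convex polygon
$S_X$, since they triangulate a white tile of $\cC'$. The sides and diagonals of this
triangulation form a maximal collection of level 2 on $S_X$. Its black tiles correspond
exactly to the triples $T$. Triangulate its white tiles in any way.

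The vectors $u_j$, $j\in S_X$, from the proof of Lemma \ref{SignLem} define an admissible
polygon $Q_X\subset\bbRP^1$. By (\ref{ProjEq}), its sign function is $\chi(X,\cdot,\cdot)$.
Therefore $(\emptyset;T)$ is an obstruction of $Q_X$ exactly when $(X;T)$ is one of $P$, and
$(\{j\};T)$ is a secant of $Q_X$ exactly when $(Xj;T)$ is one of $P$. Theorem \ref{IndexThm} in
dimension one gives
$$
0\leq N(Q_X)=2+2\sigma_X-2\rho_X,
$$
where $\sigma_X$ counts the white triangles that are secants of $Q_X$. We obtain
$\sigma_X\geq\rho_X-1$ independent secants $(Xj;T)$ of $P$. For each of them and each $t\in T$,
we have $Xt\in\cC'$ and $Xjt\in\cC$.

{\it Step 2: different bases.} Let $(Xj;T)$ and $(X'j';T')$ be secants obtained in Step 1 from
$X\neq X'$. We claim that they are independent, and in particular distinct. Condition (a) of
Definition \ref{IndepDef} holds because all the sets involved belong to $\cC$.

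For condition (b), suppose that $Xj=X'j'$, so that $j\neq j'$. Let $t\in T$ and $t'\in T'$ be
distinct. The sets $Xt$ and $X't'$ belong to $\cC'$, and
$$
Xt\setminus X't'=\{j',t\},\qquad X't'\setminus Xt=\{j,t'\}.
$$
Weak separation excludes the cyclic orders $j,t,t',j'$ and $j',t',t,j$. Thus, on the arc from
$j$ to $j'$, the points of $T'$ come no later than those of $T$. On the arc from $j'$ to $j$, the
points of $T$ come no later than those of $T'$. Hence $T$ and $T'$ lie in opposite closed
half-planes bounded by a chord, and their interiors are disjoint.

{\it Step 3.} Keep the black triangles of $\cT$, and triangulate the white tiles of $\cC$ anew
so that all the secants from Step 1 occur. This is possible by Step 2. For the new tiling,
$$
\sigma-\rho\ \geq\sum_{X:\ \rho_X>0}(\sigma_X-\rho_X)\ \geq\ -m,
$$
and (\ref{IndexEq}) completes the proof.
\end{proof}

The choice $\cX=\cR_{d-1}$ gives a simple test.

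\begin{cor}\label{TestCor}
Suppose that $P$ is convex at every $(d-1)$-element subset of $\{1,\ldots,n\}$ of the form
$\{1,\ldots,i\}\cup B$, where $i\geq0$ and $B$ is an interval. Then $N(P)\geq d+1$.
\end{cor}

The next two examples show that Theorem \ref{DefectThm} is sharp, and that Corollary
\ref{TestCor} covers polygons that are not strictly convex.

\begin{ex}\label{SharpEx}
Let $n=d+2$ and $0\leq m\leq d/4$. Choose signs $\varepsilon_1,\ldots,\varepsilon_n$ forming
$2m+1$ runs, each of length at least 2. Take vectors $V_1,\ldots,V_n$ whose only linear
relation is $\sum(-1)^i\varepsilon_iV_i=0$, and continue by (\ref{ParityEq}).

By Cramer's rule, the value of $\chi$ on $\{1,\ldots,n\}\setminus\{i\}$ is $\varepsilon_i$, up to
a common sign. By Lemma \ref{SignLem}, convexity fails at the complement of $\{a<b<c\}$ exactly
when $\varepsilon_a=-\varepsilon_b=\varepsilon_c$. The collection $\cR_3$ consists of the triples
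$\{j,j+1,j+2\}$, $\{1,2,j\}$ and $\{1,j,j+1\}$. Exactly $m$ of them have this sign pattern, all
of the last kind. Their complements are the $m$ failures in the maximal collection $\cX$
formed by the complements of the members of $\cR_3$.

At level $d+1$ there is a single tile, which is black. Triangulating it by the triples
$\{1,j,j+1\}$ gives $\sigma=0$ and $\rho=m$. Hence $N(P)=d+1-2m$.
\end{ex}

\begin{rmk}
This polygon is convex at every set of $d-1$ cyclically consecutive vertices. So for $d\geq4$,
convexity at consecutive vertices alone does not force $d+1$ flattenings, and a single failure
in a maximal collection can destroy the bound. For $d=3$, convexity at consecutive vertices
is enough, by Sedykh's theorem \cite{Se}.
\end{rmk}

\begin{ex}\label{WeakEx}
Let $d\geq3$ and $n=d+3$. Split $\{1,\ldots,n\}$ into successive non-empty intervals $A,B,C,E$
with $|A|,|C|\geq2$. For a small $\eta>0$, choose angles $\alpha_i$, distinct modulo $\pi$, with
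$$
\alpha_i\in(0,\eta)\ \text{on }E,\qquad
\alpha_i\in(2\eta,\pi)\ \text{on }A\cup C,\qquad
\alpha_i\in(\pi+\eta,\pi+2\eta)\ \text{on }B,
$$
so that the cyclic sequence $\alpha_i$ has only one local maximum. Define $P$ by
(\ref{ParityEq}) and the two relations
$$
\sum_{i=1}^n(-1)^i\cos\alpha_i\,V_i=0,\qquad\sum_{i=1}^n(-1)^i\sin\alpha_i\,V_i=0.
$$
A non-trivial combination of them has at most one zero coefficient, so $P$ is in general
position.

Let $X$ be the complement of $Y=\{t_1<t_2<t_3<t_4\}$. By Lemma \ref{MultLem}, $P$ is convex at
$X$ exactly when the four vectors $(-1)^p(\cos\alpha_{t_p},\sin\alpha_{t_p})$ satisfy a linear
relation with positive coefficients. So convexity fails exactly when $\sin(\alpha_t-\beta)$
alternates in sign on $Y$ for some $\beta\in[0,\pi)$. Taking $\beta=\eta$, we see that it fails
whenever $Y$ meets all of $A,B,C,E$. For intervals of equal length, this is more than $3/32$ of
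all the sets $X$.

Conversely, $\sin(\alpha_t-\beta)$ is negative on the two cyclic intervals $\{\alpha_t<\beta\}$
and $\{\alpha_t>\beta+\pi\}$. If both are non-empty, they lie in $E$ and $B$. A failure therefore
requires $t_p\in B$ and $t_{p+2}\in E$ for $p=1$ or $2$. For $Y\in\cR_4$, the condition
$t_p\in B$ implies $t_p>p$ and hence $t_{p+2}=t_p+2$. This index is not in $E$, since
$|C|\geq2$. Thus $P$ is convex at the complements of all members of $\cR_4$. After the
numbering of the vertices is reversed, these complements form $\cR_{d-1}$, and Corollary
\ref{TestCor} applies.
\end{ex}

\section{Applications of the main theorems}

\subsection{Proof of Theorems \ref{FourThm} and \ref{SixThm}}\label{ProofSect}

We use the Veronese maps, as in \cite{Ba,OT}. To the vertices $(x_i,y_i)$ of a convex plane
polygon assign the $n$-periodic vectors
$$
V_i=(1,\,x_i,\,y_i,\,x_i^2+y_i^2)\qquad\text{or}\qquad
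V_i=(1,\,x_i,\,y_i,\,x_i^2,\,x_iy_i,\,y_i^2).
$$
They define an admissible polygon in general position, with $d=3$ or $d=5$.

An affine function vanishing at the vertices $a$ and $b$ has, at the other vertices, the sign
of $\pm p_{\{a,b\}}(j)$. Use one such function for $d=3$, and a product of two for $d=5$. Lemma
\ref{MultLem} then shows that the new polygon is strictly convex. Since $d$ is odd,
$\Delta_{i-1}\Delta_i<0$ means that a linear function vanishing at $V_i,\ldots,V_{i+d-1}$ has
equal signs at $V_{i-1}$ and $V_{i+d}$. So the flattenings are the extremal tuples. The two
definitions of a secant also agree. Theorems \ref{FourThm} and \ref{SixThm} now follow from
Theorem \ref{ExactThm}, and Corollary \ref{SixCor} follows from Corollary~\ref{CutCor}. \qed

\begin{rmk}
The discrete Ghys theorem of \cite{OT} comes from a strictly convex polygon on the Segre
quadric in $\bbRP^3$. In the generic case, Theorem \ref{ExactThm} applied to that polygon gives
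exactly $4+2\delta$ extremal triples of indices.
\end{rmk}

\subsection{Smooth curves}

Let $\gamma:\bbR\to\bbR^{d+1}\setminus\{0\}$ be smooth, with $\gamma(t+1)=(-1)^{d-1}\gamma(t)$.
Assume that for any $d-1$ distinct points of the projective curve, some hyperplane crosses it
transversally at these points and meets it nowhere else. Its flattenings are the zeros of
$W=\det(\gamma,\gamma',\ldots,\gamma^{(d)})$. A secant of $\gamma$ is a secant of an inscribed
$(d+3)$-gon in general position. Independence is defined by the cyclic order on $\bbR/\bbZ$.

\begin{thm}
If all zeros of $W$ are simple, then $\gamma$ has exactly $d+1+2\delta$ flattenings, where
$\delta$ is the largest size of an independent family of secants.
\end{thm}

\begin{proof}
Let $N$ be the number of flattenings. As $\tau\to0+$, the functions
$$
\tau^{-d(d+1)/2}\det\bigl(\gamma(t),\gamma(t+\tau),\ldots,\gamma(t+d\tau)\bigr)
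$$
converge in $C^1$ to a positive multiple of $W$. So for large $n$, the determinants $\Delta_i$
of the vectors $\gamma(i/n)$ change sign $N$ times, and any vanishing $\Delta_i$ lies between two
of opposite signs. No arc of $\gamma$ lies in a hyperplane. We can therefore reach general
position by arbitrarily small shifts of the vertices along $\gamma$. The resulting polygon has
$N$ flattenings, and it is strictly convex by Lemma \ref{MultLem}. By Theorem \ref{ExactThm}, it
has $(N-d-1)/2$ independent secants.

Conversely, take a finite independent family of secants of $\gamma$. Being a secant is an open
condition, so we may assume that all the points involved are rational. Choose $n$ above to be
a multiple of their denominators. The family then persists on the polygon, and Theorem
\ref{ExactThm} bounds its size by $(N-d-1)/2$.
\end{proof}

\subsection{An open question}

The index formula yields $d+1$ flattenings whenever some tiling is free of obstructions.
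Convexity on a maximal collection guarantees such a tiling, but we have no geometric
description of all the polygons that admit one. In particular, we have not been able to decide
the following.

\begin{que}
Let $P\subset\bbRP^d$, $d\geq2$, be admissible. Suppose that no subspace of codimension two
meets two disjoint edges and passes through $d-2$ further vertices. Is there a tiling of level
$d+1$ without obstructions?
\end{que}

For $d=2$ the hypothesis says that $P$ is embedded and non-contractible. A positive answer
would therefore extend the M\"obius theorem on three inflections to all dimensions.

\end{document}
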